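\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathcal A}\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}\newcommand{\Zed}{\mathcal Z}
\newcommand{\wZ}{\widetilde{\mathcal Z}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

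\title{Cycles of split abelian varieties and two conjectures of Greer and Tayou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greer and Tayou proposed two generalizations of the generating series of abelian varieties with an elliptic isogeny factor, and conjectured that both are modular forms with coefficients in Chow groups. We decide both conjectures. The series attached to factors of dimension $r\ge2$ is never modular: even in cohomology, it is not a quasimodular form of any weight or level. The obstruction is an exact formula for the degrees of its coefficients. The Siegel series attached to squares of elliptic curves is modular, because it vanishes identically. We also show that the cycles attached to third and higher powers of elliptic curves are smash-nilpotent.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two families of algebraic cycles on the moduli stack $\A_n$ of principally polarized complex abelian varieties of dimension $n$. The first parametrizes abelian varieties that receive a map from an abelian variety of smaller dimension $r$, and the second those that receive a map from the $g$th power of an elliptic curve. For $r=g=1$ the families coincide. In that case Greer and Lian \cite{GL} conjectured that the cycles are the coefficients of a modular form, and this has recently been proved in cohomology.

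Greer and Tayou \cite[\S3.1]{GT} asked what happens for larger $r$ and $g$, and made a conjecture for each family. Our main theorem shows that one conjecture is false in every case it covers, and that the other holds for a degenerate reason.

To state it, fix $1\le r\le n/2$. For an integer $m>0$, let $\wZ_r(m)$ be the stack of triples $(B,A,f)$, where $B\in\A_r$, $A\in\A_n$, and
\[ f\colon B\to A \qquad\text{satisfies}\qquad f^\dagger\circ f=[m]_B . \]
Here $f^\dagger$ is the adjoint of $f$ for the two polarizations. The forgetful map $\pr\col\wZ_r(m)\to\A_n$ is finite. Writing $\lambda_i(B)$ for the Chern classes of the Hodge bundle of $B$, we obtain classes
\[ \Zed_r(m):=\pr_*[\wZ_r(m)],\qquad
\Zed_r^{\rm vir}(m):=\pr_*\big(\lambda_1(B)\cdots\lambda_{r-1}(B)\cap[\wZ_r(m)]\big) \]
of codimensions $r(n-r)$ and $r(n-r)+\binom r2$ in $\CH^*(\A_n)$.

\begin{theorem}[Yao {\cite[Theorem 1.1]{Yao}}; see also \cite{GGI}]
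For $n\ge2$, the image of
\[ \frac{(-1)^n}{24}\lambda_{n-1}+\sum_{m>0}\Zed_1(m)\,q^m \]
in $H^{2n-2}(\A_n,\Q)[[q]]$ is a modular form of weight $2n$ for $\SL_2(\Z)$.
\end{theorem}

Greer and Tayou ask whether $\sum\Zed_r(m)q^m$ has modular properties for $r>1$. For the virtual classes they make the following prediction.\footnote{The weight is printed as $2gh$ in \cite{GT}. The lattice used there has signature $(2rn,2rn)$, which gives $2rn$. Neither the weight nor the choice of constant term affects our result.}

\begin{conjA}[{\cite[\S3.1]{GT}}]
For $1<r\le n/2$, the series $\sum_{m\ge0}\Zed_r^{\rm vir}(m)q^m$ is a modular form of weight $2rn$ for $\SL_2(\Z)$, with values in $\CH^*(\A_n)$.
\end{conjA}

For the second family, let $1\le g\le n$, and let $M$ be a positive definite symmetric integral matrix of size $g$. Let $\wZ(M)$ be the stack of triples $(E,A,f)$, where $E$ is an elliptic curve and $f\colon E^g\to A$ satisfies $f^\dagger\circ f=[M]$. Put
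\[ \Zed(M):=\pr_*[\wZ(M)],\qquad
\Zed^{\rm vir}(M):=\pr_*\big(\lambda_1(E)^{\binom g2}\cap[\wZ(M)]\big). \]
The virtual classes for singular $M\ge0$ are described in Section \ref{powers}. Greer and Tayou ask about the Siegel modularity of the classes $\Zed(M)$, and again make a prediction for the virtual ones.

\begin{conjB}[{\cite[\S3.1]{GT}}]
For $g=2$, the series $\sum_{M\ge0}\Zed^{\rm vir}(M)q^M$ is a Siegel cusp form of weight $2n$ for $\Sp_4(\Z)$, with values in $\CH^{2n-1}(\A_n)$.
\end{conjB}

A series with coefficients in a vector space is called modular, or quasimodular, if its image under every linear functional is so. By a quasimodular form we mean any finite sum of holomorphic quasimodular forms of integral weights for congruence subgroups. In Section \ref{degrees} we recall a linear functional $\deg$ on $\CH^*(\A_n)$ that depends only on the cohomology class of a cycle.

\begin{maintheorem}\leavevmode
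\begin{enumerate}
\item[(i)] Let $1\le r\le n/2$. The degrees of $\Zed_r(1)$ and $\Zed^{\rm vir}_r(1)$ are nonzero, and
\[ \frac{\deg\Zed_r(m)}{\deg\Zed_r(1)}=\frac{\deg\Zed^{\rm vir}_r(m)}{\deg\Zed^{\rm vir}_r(1)}=a(m), \]
where $a$ is the multiplicative function given by Proposition \ref{mass}. At a prime $p$, in terms of Gaussian binomial coefficients,
\begin{equation}\label{ap}
a(p)=\sum_{k=0}^r\gb rk_{p^2}\,p^{k(2n-2r+1)} .
\end{equation}
\item[(ii)] Let $2\le r\le n/2$. Whatever constant terms are chosen, neither $\sum\Zed_r(m)q^m$ nor $\sum\Zed_r^{\rm vir}(m)q^m$ is quasimodular, in the Chow group or in cohomology. In particular, Conjecture A is false for every such pair $(r,n)$.
\item[(iii)] For $g=2$ we have $\Zed^{\rm vir}(M)=0$ for all $M\ge0$. In particular, Conjecture B is true.
\item[(iv)] For $g\ge3$ and $M>0$, the class $\Zed(M)$ is smash-nilpotent, and hence homologically trivial. For any $g\ge2$, it is zero in the Chow group if the lattice $(\Z^g,M)$ is an orthogonal sum of two nonzero lattices.
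\end{enumerate}
\end{maintheorem}

The proof of (i) has two steps. Every component of $\wZ_r(m)$ shares a finite cover with $\A_r\times\A_{n-r}$, so its degree is proportional to its volume (Section \ref{unif}). The sum of these volumes is then evaluated by Siegel's method of local densities (Section \ref{counting}). For $r=1$, formula \eqref{ap} gives the two terms $1+p^{2n-1}$ of an Eisenstein series. For $r\ge2$ it has more than two terms, and in Section \ref{nonmod} we show that this rules out quasimodularity. Parts (iii) and (iv) are proved in Section \ref{powers}. They rest on the fact that the elliptic curve cannot degenerate along these cycles.

The closest earlier work is that of Iribar L\'opez \cite{IL}, who proved the case $r=1$ of (i) and computed the tautological projections of the individual loci of abelian varieties with a subvariety of given polarization type. The degree functional comes from Canning, Molcho, Oprea and Pandharipande \cite{CMOP}. Local densities of alternating forms were determined by Hironaka and Sato \cite{HS}; we derive directly the case that we need.

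Two questions are not settled here. We do not prove the Greer--Lian conjecture, which is the case $r=1$ in the Chow group. Nor do we determine the non-virtual classes $\Zed(M)$ for indecomposable $M$ beyond what is stated in (iv).

\subsection*{Notation}
\begin{itemize}
\item All varieties and stacks are over $\C$. Chow groups and cohomology have rational coefficients.
\item $L_g=\Z^{2g}$ has the standard symplectic form, with matrix $J_g$. We write $\Gamma_g=\Sp_{2g}(\Z)$, and $\HH_g$ for the Siegel half-space, so that $\A_g=[\Gamma_g\backslash\HH_g]$.
\item Throughout, $s=n-r$.
\item For commensurable groups we put $[\Gamma:\Gamma']=[\Gamma:\Gamma\cap\Gamma']/[\Gamma':\Gamma\cap\Gamma']$.
\item $(z;u)_k=\prod_{i=0}^{k-1}(1-zu^i)$, and $\gb rk_u=(u;u)_r/\big((u;u)_k(u;u)_{r-k}\big)$.
\item A class $\alpha\in\CH^*(X)$ is \emph{smash-nilpotent} if $\alpha\times\cdots\times\alpha=0$ in $\CH^*(X^N)$ for some $N$.
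\end{itemize}

\section{Degrees of cycles on Siegel modular varieties}\label{degrees}

Since $\A_n$ is not proper, intersection numbers on it require some care. This section recalls the construction of \cite{CMOP} in the form that we use.

\subsection{The Hodge bundle}
For each $g$, choose a smooth projective toroidal compactification of the moduli space with full level $3$ structure, equivariant for $\Sp_{2g}(\Z/3)$. Let $\overline\A_g$ be the quotient stack. It carries a semi-abelian scheme extending the universal abelian variety \cite{FC}. We write $\E_g$ for its Hodge bundle and $\lambda_i=c_i(\E_g)$.

We use the following extension theorem \cite[Chapter I, Proposition 2.7]{FC}: over a normal noetherian base, a homomorphism of semi-abelian schemes that is defined on a dense open subset extends uniquely to the whole base.

\begin{lemma}\label{semiab}
Let $G$ and $G'$ be semi-abelian schemes of relative dimension $n$ over a smooth connected projective variety $T$.
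\begin{enumerate}
\item[(i)] If their generic fibres are isogenous, then their Hodge bundles are isomorphic.
\item[(ii)] If the generic fibre of $G$ is not abelian, then $\lambda_n(G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Extend an isogeny and a quasi-inverse over $T$. Their composite is multiplication by a nonzero integer, which is invertible on Lie algebras.

(ii) Pullback along an alteration is injective on rational Chow groups. We may therefore assume that $\mathbb G_m$ embeds in the generic fibre, and we extend this embedding to a homomorphism over $T$. Each $G[N]$ is separated and \'etale over $T$, so a torsion section that is generically nonzero is nowhere zero. The homomorphism is thus nontrivial on every fibre. Its differential is a nowhere vanishing section of $\operatorname{Lie}(G)$.
\end{proof}

By Hirzebruch--Mumford proportionality \cite{Mu,vdG}, the Chern numbers of $\E_g$ on $\overline\A_g$ are a fixed nonzero multiple of those of the universal quotient bundle on the Lagrangian Grassmannian $LG_g$. On $LG_g$, the product $c_1\cdots c_g$ is the class of a point, $c_g$ is the class of $LG_{g-1}$, and $c_1$ is ample. Consequently
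\begin{equation}\label{nonzero}
\gamma_g:=\int_{\overline\A_g}\lambda_g\lambda_1^{\binom g2}\ne0,
\qquad
\delta_g:=\int_{\overline\A_g}\lambda_1\lambda_2\cdots\lambda_g\neq0 .
\end{equation}

\subsection{The degree functional}
Let $\alpha\in\CH_d(\A_n)$ with $d\ge n$. Choose an extension $\overline\alpha\in\CH_d(\overline\A_n)$, and set
\[ \deg\alpha:=\int_{\overline\A_n}\lambda_n\lambda_1^{d-n}\cap\overline\alpha . \]
For $d<n$ we set $\deg\alpha=0$.

\begin{proposition}\label{coh}
The number $\deg\alpha$ does not depend on $\overline\alpha$. It depends only on the class of $\alpha$ in $H^*(\A_n)$.
\end{proposition}
\begin{proof}
It is enough to show that the integral vanishes when the cohomology class of $\overline\alpha$ restricts to zero on $\A_n$. We may check this at level $3$, where the compactification is a smooth projective variety. By Deligne \cite[Corollaire 8.2.8]{De}, the kernel of restriction is the sum of the images of the Gysin maps from resolutions of the boundary components. On each such resolution $\lambda_n$ vanishes, by Lemma \ref{semiab}(ii). The projection formula finishes the proof.
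\end{proof}

\section{The cycles and their volumes}\label{unif}

\subsection{Complex uniformization}
Let
\[ \Omega(m):=\{x\in\operatorname{Hom}(L_r,L_n)\mid x^tJ_nx=mJ_r\}. \]
The group $\Gamma_r\times\Gamma_n$ acts on this set, and we write $\Gamma_x$ for the stabilizer of $x$. Let $W_x\subset L_n\otimes\Q$ be the orthogonal complement of the image of $x$. It is a symplectic space of dimension $2s$.

A point of $\HH_r\times\HH_n$ gives complex structures on $L_r\otimes\mathbb R$ and $L_n\otimes\mathbb R$. The map $x$ is complex linear exactly when the second structure is the direct sum of the one transported by $x$ and a point of the Siegel space $\HH(W_x)$. Hence
\begin{equation}\label{uniformization}
\wZ_r(m)\simeq\coprod_{x\in(\Gamma_r\times\Gamma_n)\backslash\Omega(m)}
\big[\Gamma_x\backslash\big(\HH_r\times\HH(W_x)\big)\big].
\end{equation}
The proof of Proposition \ref{mass} will show that $\Gamma_n$ alone has finitely many orbits on $\Omega(m)$.

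\begin{remark}\label{proper}
In \cite{GT}, the cycles are first closed up in $\overline\A_r\times\A_n$ and then pushed forward. This gives the same classes. Indeed, $B$ is isogenous to an abelian subvariety of $A$, so over a discrete valuation ring it has good reduction whenever $A$ does, and $f$ then extends. Thus $\pr$ is already proper. The same argument applies to $\wZ(M)$ for $M\ne0$.
\end{remark}

Choose a symplectic isomorphism $W_x\simeq L_s\otimes\Q$. It identifies $\Gamma_x$ with a group commensurable with $\Gamma_r\times\Gamma_s$. The index $[\Gamma_r\times\Gamma_s:\Gamma_x]$ is a ratio of covolumes, so it does not depend on this choice. Define
\begin{equation}\label{defa}
a(m):=\sum_{x\in(\Gamma_r\times\Gamma_n)\backslash\Omega(m)}[\Gamma_r\times\Gamma_s:\Gamma_x]
=\sum_{x\in\Gamma_n\backslash\Omega(m)}[\Gamma_s:\Gamma_{n,x}],
\end{equation}
where $\Gamma_{n,x}$ is the stabilizer of $x$ in $\Gamma_n$. The two sums agree because the projection $\Gamma_x\to\Gamma_r$ has kernel $\Gamma_{n,x}$, and its image is the stabilizer of the class of $x$ in $\Gamma_n\backslash\Omega(m)$.

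\subsection{Proportionality}

\begin{proposition}\label{prop}
For every $m>0$,
\[ \deg\Zed_r(m)=a(m)\binom{\binom r2+\binom s2}{\binom r2}\gamma_r\gamma_s,
\qquad
\deg\Zed_r^{\rm vir}(m)=a(m)\,\delta_r\gamma_s . \]
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the component of \eqref{uniformization} indexed by $x$. Choose a neat subgroup $\Gamma'$ of finite index in both $\Gamma_x$ and $\Gamma_r\times\Gamma_s$, and put $U=\Gamma'\backslash(\HH_r\times\HH_s)$. Then $U$ covers $\mathcal W$ with degree $[\Gamma_x:\Gamma']$, and it covers $\A_r\times\A_s$ with degree $[\Gamma_r\times\Gamma_s:\Gamma']$.

Let $B'$ be the abelian scheme on $U$ pulled back from $\A_s$. The rational variations of Hodge structure of $A$ and $B\times B'$ are isomorphic, so these abelian schemes are isogenous. Choose a smooth projective compactification $T$ of $U$ on which the maps to $\overline\A_n$, $\overline\A_r$ and $\overline\A_s$ are defined. This is possible once $\Gamma'$ is small enough that all three maps lift to level $3$. By Lemma \ref{semiab}(i), we have $\E_n\simeq\E_r\oplus\E_s$ on $T$.

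Let $\beta$ be either $1$ or $\lambda_1(B)\cdots\lambda_{r-1}(B)$, and let $d$ be the dimension of $\beta\cap[\mathcal W]$. The pushforward of $\beta\cap[T]$, divided by $[\Gamma_x:\Gamma']$, is an extension of $\pr_*(\beta\cap[\mathcal W])$. Applying the projection formula to both maps out of $T$, we find
\[ \deg\pr_*(\beta\cap[\mathcal W])=[\Gamma_r\times\Gamma_s:\Gamma_x]
\int_{\overline\A_r\times\overline\A_s}\beta\,\lambda_r(B)\lambda_s(B')\big(\lambda_1(B)+\lambda_1(B')\big)^{d-n}. \]
For $\beta=1$ we have $d-n=\binom r2+\binom s2$, and for the other choice $d-n=\binom s2$. In each case exactly one term of the binomial expansion has top degree on both factors. Summing over $x$ gives the result.
\end{proof}

\section{A mass formula for symplectic similitudes}\label{counting}

In this section we evaluate $a(m)$. For a $\Z_p$-lattice $\Lambda$ of rank $2r$ with a nondegenerate integral alternating form, let $v(\Lambda)$ be the valuation of its Pfaffian. Let $2k(\Lambda)$ be the dimension of the radical of $\Lambda/p\Lambda$.

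\begin{proposition}\label{mass}
We have $a(m)=\prod_pa_p(m)$, where
\begin{equation}\label{local}
a_p(m)=\sum_{\Lambda}p^{(2s+1)v(\Lambda)}\prod_{i=0}^{k(\Lambda)-1}\big(1-p^{-2(s-i)}\big).
\end{equation}
The sum is over the lattices $\Z_p^{2r}\subset\Lambda\subset\Q_p^{2r}$ on which the form $mJ_r$ is integral. In particular, $a_p(m)$ depends only on $\operatorname{ord}_p(m)$, and $a$ is multiplicative.
\end{proposition}
\begin{proof}
\emph{Reduction to a local sum.} Write $G=\Sp_{2n}$ and $K=G(\widehat\Z)$, and let $\widehat\Omega(m)$ be defined like $\Omega(m)$ with coefficients in $\widehat\Z$. Over any field of characteristic zero, Witt's theorem shows that $G$ acts transitively on the solutions of $x^tJ_nx=mJ_r$. The stabilizer of $x$ is $H=\Sp(W_x)$. For $p\nmid m$, the $\Z_p$-solutions form a single $G(\Z_p)$-orbit.

Strong approximation gives $G(\mathbb A_f)=KG(\Q)$, so the map
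\[ \Gamma_n\backslash\Omega(m)\to K\backslash\widehat\Omega(m) \]
is surjective. To see that it is injective, suppose that $x'=\kappa x=\gamma x$ with $\kappa\in K$ and $\gamma\in G(\Q)$. By strong approximation for $H$, we may write $\gamma^{-1}\kappa=h\kappa'$, with $h\in H(\Q)$ and $\kappa'$ in the stabilizer $K_x$. Then $\gamma h\in\Gamma_n$ sends $x$ to $x'$. The target of the map is finite, since $\widehat\Omega(m)$ is compact and its $K$-orbits are open.

Strong approximation for $H$ also gives $[\Gamma_s:\Gamma_{n,x}]=[\Sp_{2s}(\widehat\Z):K_x]$. Normalize the Haar measure on every $p$-adic symplectic group so that the stabilizer of a self-dual lattice has volume one. Then \eqref{defa} becomes $a(m)=\prod_pa_p(m)$, with
\[ a_p(m)=\sum_{x}\vol(K_{p,x})^{-1}. \]
Here $x$ runs over the $G(\Z_p)$-orbits of $\Z_p$-solutions, and $K_{p,x}$ is its stabilizer.

\emph{Comparison of two measures.} For a nondegenerate alternating matrix $S$ of size $2r$ over $\Q_p$, put
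\[ X_S=\{x\in M_{2n,2r}(\Q_p)\mid x^tJ_nx=S\}. \]
Let $\nu_S$ be the quotient measure on this homogeneous space of $G(\Q_p)$. Then $a_p(m)$ is the $\nu_{mJ_r}$-volume of the set of integral points.

Let $\mu_S$ be the measure on $X_S$ obtained by disintegrating the standard additive Haar measure along the submersion $x\mapsto x^tJ_nx$. It is also $G(\Q_p)$-invariant, so $\mu_S=c(S)\nu_S$ for some constant $c(S)$.

Right multiplication by $h\in\GL_{2r}(\Q_p)$ maps $X_S$ to $X_{h^tSh}$. It does not change stabilizers, so it preserves $\nu$. It scales volumes by $|\det h|^{2n}$ on $M_{2n,2r}$ and by $|\det h|^{2r-1}$ on alternating matrices. It therefore scales $\mu$ by $|\det h|^{2s+1}$, and so
\begin{equation}\label{scale}
c(S)=|\Pf S|_p^{2s+1}\,c(J_r).
\end{equation}

\emph{Primitive solutions.} Suppose that $S$ is integral and has rank $2j$ modulo $p$, and put $k=r-j$. Let $X_S^*$ be the set of integral $x\in X_S$ that are injective modulo $p$. The map $x\mapsto x^tJ_nx$ is smooth over $\Z_p$ at these points. Thus $\mu_S(X_S^*)$ is the number of injective solutions modulo $p$, divided by $p^{\dim X_S}$.

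Such a solution consists of $j$ mutually orthogonal hyperbolic pairs in $\F_p^{2n}$, together with $2k$ independent, mutually orthogonal vectors in their complement. The number of choices is
\[ \prod_{i=n-j+1}^{n}(p^{2i}-1)p^{2i-1}\ \cdot\ \prod_{i=0}^{2k-1}\big(p^{2(n-j)-i}-p^i\big). \]
The leading power of $p$ here is $p^{\dim X_S}$. Since $n-j-2k=s-k\ge0$, we obtain
\[ \mu_S(X_S^*)=\prod_{i=s-k+1}^n(1-p^{-2i}). \]
The set $X^*_{J_r}$ is a single orbit of $\nu$-volume one, so $c(J_r)=\prod_{i=s+1}^n(1-p^{-2i})$. Together with \eqref{scale}, this gives
\begin{equation}\label{primitive}
\nu_S(X_S^*)=|\Pf S|_p^{-(2s+1)}\prod_{i=0}^{k-1}\big(1-p^{-2(s-i)}\big).
\end{equation}

Finally, sort the integral points $x$ of $X_{mJ_r}$ according to the lattice $\Lambda=x^{-1}(\Z_p^{2n})$. A choice of basis of $\Lambda$ identifies the corresponding subset with $X_S^*$, where $S$ is the Gram matrix of $\Lambda$, and this identification preserves $\nu$. Summing \eqref{primitive} over $\Lambda$ yields \eqref{local}.
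\end{proof}

At a prime, the sum \eqref{local} is a Rogers--Szeg\H{o} polynomial.

\begin{lemma}\label{RS}
Let $X=p^{2s+1}$. Then $a(p)=\sum_{k=0}^r\gb rk_{p^2}X^k$.
\end{lemma}
\begin{proof}
For $m=p$, the lattices in \eqref{local} correspond to the isotropic subspaces of $p^{-1}\Z_p^{2r}/\Z_p^{2r}\simeq\F_p^{2r}$. The number of such subspaces of dimension $j$ is
\[ \prod_{i=0}^{j-1}\frac{p^{2(r-i)}-1}{p^{i+1}-1}=\gb rj_{p^2}(-p;p)_j . \]
The corresponding lattices have discriminant group killed by $p$, so $v(\Lambda)=k(\Lambda)=r-j$. Hence
\begin{equation}\label{sum}
a(p)=\sum_{j+k=r}\gb rj_{p^2}\,(-p;p)_j\ X^k\,(p/X;p^2)_k .
\end{equation}

Denote the right side by $P_r$. It is a polynomial in $p$ and $X$, so we may treat these as independent variables and assume $|p|<1$. Since $(p^2;p^2)_j=(p;p)_j(-p;p)_j$, the $q$-binomial theorem gives
\begin{align*}
\sum_{r\ge0}\frac{P_r\,t^r}{(p^2;p^2)_r}
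&=\sum_{j\ge0}\frac{t^j}{(p;p)_j}\ \sum_{k\ge0}\frac{(p/X;p^2)_k}{(p^2;p^2)_k}(Xt)^k\\
&=\frac1{(t;p)_\infty}\cdot\frac{(pt;p^2)_\infty}{(Xt;p^2)_\infty}
=\frac1{(t;p^2)_\infty\,(Xt;p^2)_\infty}.
\end{align*}
Expand both factors using $1/(z;p^2)_\infty=\sum_i z^i/(p^2;p^2)_i$, and compare coefficients of $t^r$.
\end{proof}

\section{Proof of main theorem: Factors of higher dimension}\label{nonmod}

Part (i) follows from \eqref{nonzero}, Propositions \ref{prop} and \ref{mass}, and Lemma \ref{RS}. Part (ii) needs one more statement. Its first step is the linear independence of inequivalent multiplicative functions, as in \cite{KMP}.

\begin{lemma}\label{notmodular}
Let $a$ be a multiplicative function. Suppose that $a(p)=P(p)$ for all primes $p$, where $P$ is a polynomial with nonnegative coefficients and at least three nonzero terms. Then $c+\sum_{m>0}a(m)q^m$ is not quasimodular for any constant $c$.
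\end{lemma}
\begin{proof}
Suppose that it is. Its exponents are integers, so it is quasimodular for some $\Gamma_1(N)$. Every such form is a linear combination of iterated derivatives of modular forms and of $E_2$ \cite[Proposition 20]{Za}. By the theory of newforms, we therefore have
\begin{equation}\label{combination}
a(m)=\sum_{i=1}^hc_i\,b_i(m)\qquad\text{whenever }(m,N)=1.
\end{equation}
Each $b_i$ is a multiplicative function of the form $m^j\lambda(m)$, where $j\ge0$ and $\lambda$ is the system of Hecke eigenvalues of a cuspidal newform or an Eisenstein series.

We claim that for some $i$ we have $a(p)=b_i(p)$ for all but finitely many $p$. If not, choose distinct primes $p_1,\dots,p_h$, prime to $N$, with $a(p_i)\neq b_i(p_i)$. Consider the linear functional
\[ \Phi(b)=\sum_{I\subset\{1,\dots,h\}}b\Big(\prod_{i\in I}p_i\Big)\prod_{i\notin I}\big(-b_i(p_i)\big). \]
On a multiplicative function $b$ it takes the value $\prod_i\big(b(p_i)-b_i(p_i)\big)$. It therefore kills every $b_i$ but not $a$, which contradicts \eqref{combination}.

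Thus $P(p)=p^j\lambda(p)$ for almost all $p$, where $\lambda$ comes from an eigenform of some weight $\kappa$. If that form is an Eisenstein series, then $P(p)=p^j(1+p^{\kappa-1})$ for all large primes $p\equiv1\pmod N$. This forces $P$ to have at most two terms.

If the form is cuspidal, put $\lambda^*(p)=\lambda(p)p^{-(\kappa-1)/2}$. Then $\lambda^*(p)\sim Cp^e$ for some $C>0$ and some real $e$. As $z\to1^+$, Rankin--Selberg theory gives
\[ \sum_p|\lambda^*(p)|^2p^{-z}\sim\log\frac1{z-1}, \]
so $e=0$. But then $\sum_p\lambda^*(p)p^{-z}\to\infty$. This is impossible, because the $L$-function of a cusp form is holomorphic at $z=1$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Put $w=2n-2r+1$. The polynomial \eqref{ap} has nonnegative coefficients, and it contains the monomials $1$, $p^w$ and $p^{rw}$. These are distinct when $r\ge2$. By part (i), the functional $\deg$ sends each of our two series to a nonzero multiple of $\sum a(m)q^m$, up to the constant term. By Lemma \ref{notmodular}, this series is not quasimodular. Proposition \ref{coh} gives the same conclusion in cohomology.
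\end{proof}

\begin{remark}
In the first case, $(r,n)=(2,4)$, the failure of Conjecture A is visible in three coefficients. Formula \eqref{ap} gives
\[ \big(a(1),a(2),a(3)\big)=(1,\ 1185,\ 61480). \]
The modular forms of weight $16$ and level one are spanned by an Eisenstein series and a cusp form, with corresponding coefficients $(1,\,32769,\,14348908)$ and $(1,\,216,\,-3348)$. These three vectors are linearly independent.
\end{remark}

\begin{remark}
The motivation for Conjecture A in \cite{GT} is the Kudla--Millson series of the lattice $L_r\otimes L_n$. The coefficients of that series involve all homomorphisms $f\colon B\to A$ with a given \emph{trace} of $f^\dagger f$. When $r=1$, the endomorphism $f^\dagger f$ is automatically a scalar. When $r\ge2$, requiring it to be a scalar discards most of the lattice vectors.
\end{remark}

\section{Proof of main theorem: Powers of an elliptic curve}\label{powers}

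\subsection{The virtual classes}
Write $\omega=\lambda_1(E)$ on $\overline\A_1\times\A_n$. As usual, the classes attached to singular matrices are defined by means of the Euler class
\[ \mathsf e:=c_n(\E_1^\vee\otimes\E_n^\vee). \]
If $M$ has size $g$ and rank $\rho$, then $\Zed^{\rm vir}(M)$ is the pushforward of $\omega^{\binom\rho2}\mathsf e^{g-\rho}\cap[\wZ(M)]$. Here $\wZ(0)$ means $\overline\A_1\times\A_n$.

We have $\omega^2=0$ for dimension reasons, and $\lambda_n=0$ in $\CH^n(\A_n)$ by van der Geer \cite{vdG}. Hence
\[ \mathsf e=(-1)^n\,\omega\,\lambda_{n-1},\qquad \mathsf e^2=0 . \]

\begin{proof}[Proof of part (iii)]
Let $g=2$. The class for $M=0$ vanishes because $\mathsf e^2=0$. If $M$ has rank one or two, then $\omega^{\binom\rho2}\mathsf e^{2-\rho}$ is divisible by $\omega$. By Remark \ref{proper}, the cycle $\wZ(M)$ is closed in $\overline\A_1\times\A_n$ and does not meet the fibre over the cusp. The discriminant modular form therefore trivializes $\E_1^{\otimes12}$ on it, and so $\omega\cap[\wZ(M)]=0$.
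\end{proof}

\subsection{Modified diagonals}
Let $C$ be a smooth connected projective curve with a point $c$. For a nonempty subset $I\subset\{1,\dots,g\}$, let $\Delta_I\subset C^g$ be the curve on which the coordinates in $I$ are equal and the others equal $c$. Following Gross and Schoen \cite{GS}, put
\[ \Delta^{(g)}:=\sum_{I\ne\emptyset}(-1)^{g-|I|}[\Delta_I]. \]

\begin{lemma}\label{diag}
For $g\ge3$, the cycle $\Delta^{(g)}$ is smash-nilpotent.
\end{lemma}
\begin{proof}
Let $\pi$ be the identity correspondence of $C$ minus the graph of the constant map to $c$. Then $\Delta^{(g)}$ is the image of the small diagonal under $\pi^{\otimes g}$. Since $\pi$ kills $H_0(C)$, the image of $\pi^{\otimes g}$ on homology lies in degrees at least $g$. Thus $\Delta^{(g)}$ is homologically trivial for $g\ge3$. By a theorem of Sebastian \cite{Se}, every numerically trivial one-cycle on a product of curves is smash-nilpotent.
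\end{proof}

\begin{proof}[Proof of part (iv)]
As in \eqref{uniformization}, a component of $\wZ(M)$ is determined by a map $x\colon L_1\otimes\Z^g\to L_n$ that pulls $J_n$ back to $J_1\otimes M$. It is a quotient of $\HH_1\times\HH(W_x)$, where $W_x$ is the complement of the image of $x$.

Choose an orthogonal basis of $(\Q^g,M)$. This splits the image of $x$ rationally into $g$ mutually orthogonal symplectic planes, and gives an embedding
\[ \SL_2^g\times\Sp(W_x)\hookrightarrow\Sp_{2n}. \]
For $N$ sufficiently divisible, and a sufficiently deep arithmetic quotient $X'$ of $\HH(W_x)$, we obtain a finite morphism
\[ \iota\colon Y(N)^g\times X'\to\A_n, \]
where $Y(N)$ is the open modular curve. The chosen component contributes to $\Zed(M)$ a rational multiple of $\iota_*[\Delta\times X']$, where $\Delta\subset Y(N)^g$ is the small diagonal.

Take $C$ to be the compactification of $Y(N)$, and take $c$ to be a cusp. Every $\Delta_I$ other than the small diagonal is then disjoint from $Y(N)^g$. So $[\Delta]$ is the restriction of $\Delta^{(g)}$, which is smash-nilpotent for $g\ge3$ by Lemma \ref{diag}. Smash-nilpotence is preserved by flat pullback, proper pushforward and sums. This proves the first assertion. Homological triviality follows by the K\"unneth formula.

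Now suppose that $M=M_1\oplus M_2$, with blocks of sizes $g_1,g_2>0$. Let $\mathcal Y$ be the stack of tuples $(E_1,E_2,A,f)$, where
\[ f\colon E_1^{g_1}\times E_2^{g_2}\to A,\qquad f^\dagger\circ f=[M_1]\times[M_2]. \]
It is proper over $\A_n$, by the argument of Remark \ref{proper}. Its components are quotients of $\HH_1\times\HH_1\times\HH(W_x)$, so the map $\mathcal Y\to\A_1\times\A_1$ is smooth. The stack $\wZ(M)$ is the base change of $\mathcal Y$ along the diagonal of $\A_1$. Its class in $\CH^1(\mathcal Y)$ is therefore pulled back from
\[ \CH^1(\A_1\times\A_1)=\CH^1(\mathbb A^2)=0 . \]
Pushing forward to $\A_n$ gives $\Zed(M)=0$.
\end{proof}

\begin{remark}
For $g\ge4$, the correspondence $\pi^{\otimes g}$ also kills $H_3(C^g)$, so $\Delta^{(g)}$ has trivial Abel--Jacobi image. It is defined over $\overline\Q$ when $C$ is a modular curve and $c$ is a cusp. The Beilinson--Bloch conjecture therefore predicts that $\Zed(M)=0$ for all $M>0$ of size $g\ge4$. We do not prove this.
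\end{remark}

\end{document}
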